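\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\M}{{\cal M}}
\newcommand{\Po}{{\cal P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gh}{\operatorname{gh}}
\newcommand{\afn}{\operatorname{afn}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\begin{document}

\title{Quadratic normal form of the general solution of the classical master equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for any local action, without regularity or reducibility assumptions, the classical master equation has a proper local solution which is at most quadratic in the antifields, and that every proper solution is stably equivalent to it. The quadratic term is given by the structure constants of a free Lie superalgebra, and the degree two cannot be lowered. For a polynomial action in finitely many even variables the whole solution is determined by finitely many polynomials, which are found in finitely many steps.
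\end{abstract}

\section{Introduction}

The extended action $S$ of a gauge theory is required to satisfy the classical master equation \cite{Z,BV1,BV2}
\begin{equation}\label{cme}
(S,S)=0 .
\end{equation}
If the gauge algebra is open or reducible, $S$ may contain terms of higher degree in the antifields. They are found one after another from the acyclicity of the Koszul--Tate differential $\delta$, and this procedure gives no bound on their degree. We call the degree of $S$ in the antifields its \emph{rank}.

For regular theories of finite order of reducibility, existence was proved in \cite{FH} and locality in \cite{H}; see also \cite{BB}. Bratchikov \cite{Br} expressed the general solution by an iteration, in coordinates that bring $\delta$ to a standard form. These coordinates require constant rank conditions and are in general nonlocal in space-time. Near a regular point the gauge algebra can even be closed, again at the expense of locality \cite{BVc,BB}. Felder and Kazhdan \cite{FK} removed the regularity conditions for functions on a nonsingular affine variety, and proved uniqueness up to stable equivalence. Their construction needs in general infinitely many homological computations. Hancharuk, Laurent-Gengoux and Strobl \cite{HLS} found a way to obtain $\delta$ alone from finitely many. Hancharuk and Louis \cite{HL} extended this $\delta$ to homological vector fields on $\mathbb Z$-graded varieties. Those vector fields are not required to be Hamiltonian, and so do not provide solutions of (\ref{cme}).

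Here we prove that, for a suitable choice of ghosts, all the terms of higher rank disappear. Every local action $S_0$ has a proper extension
\begin{equation}\label{nf}
S=S_0+S'+\pi ,
\end{equation}
where $S'$ is linear in the antifields, and $\pi$ is quadratic in the antifields, linear in the ghosts, and has constant coefficients. Every proper solution is brought to this form by adding trivial pairs and making a canonical transformation. For some actions no solution of rank one exists (Theorem 1).

If $S_0$ is a polynomial in finitely many even variables, the fields and ghosts generate a free Poisson algebra with finitely many generators $z^\alpha$. Eq.~(\ref{cme}) becomes the finite system
$$
QS_0=0,\qquad Q^2z^\alpha=\{z^\alpha,S_0\}
$$
for a derivation $Q$ of this algebra, and it is solved in finitely many steps (Theorem 2). The BRST cohomology in all ghost numbers is then computed by a complex whose terms are free modules of finite rank. To our knowledge, neither a bound on the rank valid for all actions nor a finite procedure valid for all polynomials was known.

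The price is an infinite tower of ghosts. In a field theory there are infinitely many of them even at a fixed ghost number, and we make no claim of finite computability there. For polynomials an infinite tower is unavoidable in any case, unless the critical locus is locally a complete intersection \cite{G}.

Several tools are taken from earlier work. Our $\delta$ is a version of the commutative bar--cobar construction \cite{Q,SS}, and is close in spirit to the resolution by trees of \cite{HLS}. The iteration is modelled on that of \cite{Br}, with locality secured as in \cite{H}. The comparison of two solutions follows the method of \cite{FK}. The new point is that this $\delta$ has a contracting homotopy which lowers the degree in the antifields, so that the iteration never raises the rank.

Section 2 fixes the setting and solves (\ref{cme}) for a given $\delta$. In section 3 we construct the special $\delta$ and its homotopy. The normal form is established in section 4, and the finite system in section 5. Section 6 contains solutions in closed form.

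Throughout, $\epsilon(X)$, $\gh(X)$ and $\afn(X)$ stand for the parity, the ghost number and the antifield number of $X$. Repeated indices are summed.

\section{The classical master equation}

Let $\phi^i$, $i=1,\ldots,n$, be even or odd fields on $\R^D$, $D\ge0$. We write $\A$ for the algebra of local functions, that is, functions of $x^\mu$ and of finitely many derivatives $\partial_I\phi^i$. They may be taken all polynomial or all smooth. For $D=0$ derivatives and integrals are omitted. The action $S_0=\int L$, with even $L\in\A$, is arbitrary. Put $E_i=\delta^RS_0/\delta\phi^i$, and let $J\subset\A$ be the ideal generated by the $\partial_IE_i$.

Add a set of ghosts $C^a$, possibly infinite, with ghost numbers $g_a\ge1$. Write $\phi^A=(\phi^i,C^a)$ and $g_i=0$. The antifields $\phi^*_A=(\phi^*_i,C^*_a)$ have
$$
\epsilon(\phi^*_A)=\epsilon(\phi^A)+1,\qquad \afn(\phi^*_A)=-\gh(\phi^*_A)=g_A+1 .
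$$
The polynomial algebra $\B=\A[\partial_I\phi^*_A]$ is graded by the antifield number, $\B=\bigoplus\B_k$. Let $F_r\subset\B$ consist of the polynomials of degree at most $r$ in the antifields.

A \emph{functional} is a formal sum $X=\sum_mX_m$ of definite ghost number. The label $m$ is a multidegree in the ghosts. The term $X_m$ is the integral of a polynomial in the $\partial_IC^a$ of multidegree $m$, with coefficients in $\B$, taken modulo total derivatives. Thus each $X_m$ is local in the usual sense. The antibracket is
\begin{equation}\label{br}
(X,X')=\int\frac{\delta^RX}{\delta\phi^A}\frac{\delta^LX'}{\delta\phi^*_A}
-\int\frac{\delta^RX}{\delta\phi^*_A}\frac{\delta^LX'}{\delta\phi^A}.
\end{equation}
Only finitely many multidegrees are bounded by a given $m$, and the corresponding components of $X$ and $X'$ contain finitely many antifields. Hence $(X,X')_m$ is a finite sum. The usual identities for the antibracket therefore hold, since each of their components reduces to the case of finite sums.

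The \emph{order} of a monomial is the sum of the ghost numbers of its ghosts, that is, $\gh+\afn$. The lowest order occurring in $X$ is denoted by $\ord X$. A term of (\ref{br}) removes $\phi^A$ from one argument and $\phi^*_A$ from the other, which lowers the total order by $g_A$. A monomial containing $\phi^A$ has order at least $g_A$, and one containing $\phi^*_A$ has antifield number at least $g_A+1$. Therefore
\begin{equation}\label{est}
\ord(X,X')\ge\ord X+\min(0,\gh(X')+1),
\end{equation}
and the same holds with $X$ and $X'$ interchanged.

An extended action is an even functional of ghost number zero of the form
$$
S=S_0+S_1+K,\qquad S_1=\int U_aC^a,\qquad U_a\in\B ,
$$
where $K$ is at least quadratic in the ghosts. Its Koszul--Tate operator is the odd left derivation which commutes with the $\partial_\mu$ and is given by
$$
\delta\phi^*_i=E_i,\qquad\delta C^*_a=U_a,\qquad\delta\A=0,\qquad\delta C^a=0 .
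$$
The ghost-free part of $\delta^RS/\delta\phi^A$ is $\delta\phi^*_A$, while $\delta^RS/\delta\phi^*_A$ has order greater than $g_A$. Hence
\begin{equation}\label{lead}
\ord\big((S,X)-\delta X\big)>\ord X .
\end{equation}

The functional $\frac12(S,S)$ has no ghost-free part, and its part linear in the ghosts is $\int(\delta^2C^*_a)C^a$. So (\ref{cme}) implies $\delta^2=0$. We call a nilpotent $\delta$ a \emph{resolution} if it has no homology in $\B_k$ for $k>0$. A solution is \emph{proper} if its $\delta$ is a resolution. This is the condition imposed in \cite{FK}. It holds for reducible theories under the standard regularity and completeness assumptions \cite{FH,H}.

Let $\delta$ be a resolution. Choose an odd $\R$-linear map $h\colon\B_k\to\B_{k+1}$, $k\ge0$, such that $\delta h+h\delta=1$ for $k>0$. On ghost-dependent functions let $h$ act on the coefficients, with the ghosts written on the right. For $X$ of degree $r\ge1$ in the ghosts put
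$$
HX=\frac1r\int h\Big(\frac{\delta^RX}{\delta C^a}\Big)C^a .
$$
The operator $H$ is well defined on functionals, and it preserves the multidegree $m$. The derivative $\delta^R/\delta C^a$ commutes with $\delta$, and $\int(\delta^RX/\delta C^a)C^a=rX$. Consequently
\begin{equation}\label{hom}
\delta HX+H\delta X=X
\end{equation}
whenever all the terms of $X$ contain both ghosts and antifields. Put
$$
N(K)=\tfrac12(S,S)-\delta K .
$$

\medskip\noindent
{\it Lemma 1.} The solutions of (\ref{cme}) with a given resolution $\delta$ correspond bijectively to the even functionals $Y$ of ghost number zero which are at least quadratic in the ghosts and satisfy $\delta Y=0$. The correspondence is
\begin{equation}\label{it}
K=Y-HN(K).
\end{equation}

\medskip
To prove this, let $S$ and $\tilde S$ correspond to $K$ and $\tilde K$. Then
$$
N(K)-N(\tilde K)=\big(\tfrac12(S+\tilde S),K-\tilde K\big)-\delta(K-\tilde K),
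$$
which by (\ref{lead}) has higher order than $K-\tilde K$. Hence for any $Y$ the iterations of (\ref{it}) converge to its unique solution.

Since $\delta^2=0$, the functional $N=N(K)$ is at least quadratic in the ghosts. It has ghost number one, so (\ref{hom}) applies to it. Put $G=\frac12(S,S)=\delta K+N$. Then $\delta G=\delta N$, and (\ref{it}) gives
$$
\delta Y=\delta K+N-H\delta N=G-H\delta G .
$$
Thus $G=0$ implies $\delta Y=0$. Conversely, let $\delta Y=0$, so that $G=H\delta G$. If $G\ne0$, the Jacobi identity $(S,G)=0$ and (\ref{lead}) give $\ord\delta G>\ord G$. This is impossible, because $H$ preserves the order. The lemma is proved.

\section{Reduction of $\delta$}

We start from a resolution of $\A/J$ that is linear in the antifields. Take antifields $z^*_\alpha$, of which those of antifield number one are the $\phi^*_i$. Let $W$ be the real span of the $\partial_Iz^*_\alpha$, and put
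$$
\M=\A\oplus(\A\otimes W).
$$
Let $d$ be an odd $\A$-linear differential on $\M$ which commutes with the $\partial_\mu$, lowers the antifield number by one, satisfies $d\phi^*_i=E_i$, and has no homology in positive antifield number.

Such a complex always exists. Once it is built up to antifield number $k$, choose homogeneous generators of the cycles in $\M_k$ as a module over the total differential operators, and adjoin one new $z^*_\alpha$ for each of them. So the $z^*_\alpha$ of antifield number two label the Noether identities, the trivial ones included, and the others label relations that hold off shell. We call the $z^*_\alpha$ \emph{primitive}.

The remaining antifields come from a free Lie superalgebra. Suppose for a moment that $W$ is a finite-dimensional superspace, and let $\Pi$ denote the change of parity. Let $\mathfrak l$ be the free Lie superalgebra generated by $(\Pi W)^*$. Put $V=\Pi\mathfrak l^*$, where the dual is taken separately for each length of words. Then
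$$
V=V^{(1)}\oplus V^{(2)}\oplus\cdots,\qquad V^{(1)}=W .
$$
The algebra $\Sym V$ is the Chevalley--Eilenberg complex of $\mathfrak l$. Its differential $\kappa$ maps $V$ to $\Sym^2V$. The enveloping algebra of $\mathfrak l$ is a tensor algebra, over which the trivial module has a free resolution of length one (cf.\ \cite[\S7.2]{W}). Hence
\begin{equation}\label{ce}
\ker\kappa\cap V=W,\qquad \ker\kappa\cap\Sym^qV=\kappa(\Sym^{q-1}V),\quad q\ge2 .
\end{equation}

The pair $(\Sym V,\kappa)$ is a covariant functor of $W$. We extend it to infinite-dimensional $W$ by direct limits, which preserves (\ref{ce}). By functoriality the $\partial_\mu$ act on $V$, and on $\Sym V$ as derivations commuting with $\kappa$. Define the antifield number on $V$ by requiring that $\afn+1$ be additive over the letters of a word. Then $\kappa$ lowers it by one, and the elements of $V^{(j)}$, $j\ge2$, have antifield number at least three.

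Each $V^{(j)}$ is a free module over $\R[\partial_1,\ldots,\partial_D]$. Indeed, $(\Pi W)^{\otimes j}$ is free over the polynomials in the $jD$ derivatives acting on the separate factors, and hence over the polynomials in their sums $\partial_\mu$. The Dynkin projector makes $\Pi V^{(j)}$ a natural direct summand of it. So $V^{(j)}$ is projective and nonnegatively graded by the number of derivatives. By the graded Nakayama lemma it is free.

Choose homogeneous bases of the modules $V^{(j)}$, $j\ge2$, and call their elements \emph{composite} antifields. From now on the $\phi^*_A$ are the primitive and composite antifields, and the $\phi^A$ are the conjugate fields. Thus $\B=\A\otimes\Sym V$. Extend $\kappa$ to $\B$ by $\kappa\A=0$, and put
\begin{equation}\label{pi}
\pi=\int(\kappa C^*_a)\,C^a .
\end{equation}
This functional has constant coefficients and depends only on the gradings of the $z^*_\alpha$. It satisfies $\frac12(\pi,\pi)=\int(\kappa^2C^*_a)C^a=0$.

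\medskip\noindent
{\it Lemma 2.} There is a nilpotent Koszul--Tate operator of the form
\begin{equation}\label{form}
\delta=\kappa+\delta',\qquad\delta'V\subset F_1,\qquad\delta'|_W=d .
\end{equation}
Every such operator is a resolution, and its homotopy $h$ can be chosen so that
\begin{equation}\label{low}
h(F_2)\subset F_1 .
\end{equation}

\medskip
We first establish the following property. Suppose that $\delta$ has been defined, is nilpotent and has the form (\ref{form}) on the antifields of antifield number at most $k+1$, where $k\ge1$. Then
\begin{equation}\label{key}
X\in\B_k\cap F_r,\quad\delta X=0\quad\Longrightarrow\quad X\in\delta F_{\max(r-1,1)} .
\end{equation}
The derivation $\delta'$ does not raise the degree in the antifields. Hence the component $X_r$ of degree $r$ satisfies $\kappa X_r=0$. If $r\ge2$, then by (\ref{ce}) $X_r=\kappa Z$ with $Z$ of degree $r-1$, and $X-\delta Z$ is a cocycle in $F_{r-1}$. Repeating this step, we reach a cocycle $X\in F_1$. For it $\kappa X=0$, so $X\in\M$ by (\ref{ce}), and $dX=\delta X=0$. Therefore $X\in d\M\subset\delta F_1$, which proves (\ref{key}).

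Now we construct $\delta$ by induction on the antifield number. On the primitive antifields it equals $d$. Let $v$ be a composite antifield with $\afn(v)=s\ge3$. The element $\delta\kappa v$ is already defined, and it is a cocycle in $\B_{s-2}$. Since $\kappa^2=0$, it equals $\delta'\kappa v$ and lies in $F_2$. By (\ref{key}), $\delta\kappa v=\delta w$ with $w\in F_1$. Set
\begin{equation}\label{dv}
\delta v=\kappa v-w+y ,
\end{equation}
where $y\in\M_{s-1}$ is any cycle of the appropriate parity, and put $\delta\partial_Iv=\partial_I\delta v$. Then $\delta^2v=0$. The cocycles in $F_1$ are exactly the cycles of $\M$, so (\ref{dv}) gives all the nilpotent operators of the form (\ref{form}). They are resolutions by (\ref{key}).

It remains to choose $h$. Let ${\cal Z}_k\subset\B_k$ be the space of cocycles. Take a complement to ${\cal Z}_k\cap F_1$ in $\B_k\cap F_1$. Enlarge it to a complement to ${\cal Z}_k\cap F_2$ in $\B_k\cap F_2$, and then to a complement ${\cal N}_k$ to ${\cal Z}_k$ in $\B_k$, all graded by parity. For $k>0$ let $h$ vanish on ${\cal N}_k$ and be the inverse of $\delta\colon{\cal N}_{k+1}\to{\cal Z}_k$ on ${\cal Z}_k$. On $\B_0$ let $h$ be any odd extension of the inverse of $\delta\colon{\cal N}_1\to J$. Then $\delta h+h\delta=1$ for $k>0$.

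If $X\in\B_k\cap F_2$ and $k>0$, the component of $X$ in ${\cal Z}_k$ lies in $F_2$. By (\ref{key}) this component belongs to $\delta F_1$, and hence to $\delta({\cal N}_{k+1}\cap F_1)$. So $hX\in F_1$. For $k=0$ we have $h\B_0\subset\B_1\subset F_1$. This completes the proof.

\section{The extended action}

A \emph{trivial pair} consists of two ghosts $C,\tilde C$ of opposite parity with $\gh(\tilde C)=\gh(C)+1$. It contributes the term $\int C^*\tilde C$ to the extended action. Adding any set of trivial pairs to a proper solution gives a proper solution, since $\B$ is multiplied by the symmetric algebra of an acyclic complex.

By a \emph{canonical transformation} we mean a product, convergent order by order, of maps $e^{\ad Y}$, where $\ad Y=(Y,\cdot)$ and $Y$ is odd of ghost number $-1$. By (\ref{est}) such limits preserve the antibracket. Two solutions are \emph{stably equivalent} if, after trivial pairs are added to each and their ghosts are identified, they are related by a canonical transformation.

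\medskip\noindent
{\it Theorem 1.} Let $S_0$ be any local action, and let $(\M,d)$ be any complex as in section 3.

(a) The master equation has a proper solution $S=S_0+S'+\pi$, where $S'$ is linear in the antifields and $\pi$ is given by (\ref{pi}). For each nilpotent $\delta$ of the form (\ref{form}), all the solutions of this kind are given by (\ref{it}), with $h$ satisfying (\ref{low}). The parameter $Y$ is any cocycle of Lemma 1 that is linear in the antifields.

(b) Every proper solution for $S_0$, with any set of ghosts, is stably equivalent to any of the solutions in (a).

(c) For every $D\ge0$ there is an action which has no proper solution of rank at most one, whatever ghosts are used.

\paragraph{Solutions of rank two.}
By (\ref{form}), $S_1-\pi$ is linear in the antifields. Suppose that $K$ is linear in them too, so that $S$ has the form (\ref{nf}). Since $(\pi,\pi)=0$,
$$
(S,S)=2(\pi,S_0+S')+(S_0+S',S_0+S')
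$$
has rank at most two. So has $\delta K$, and hence $N(K)$. By (\ref{low}), $HN(K)$ has rank at most one. It has no antifield-free part, so it is linear in the antifields.

If $Y$ is linear in the antifields, all the iterations of (\ref{it}) starting from $K=Y$ are therefore linear, and so is their limit. Conversely, if $K$ is linear, then so is $Y=K+HN(K)$. Together with Lemmas 1 and 2 this proves (a).

The coefficients of the $\delta^RY/\delta C^a$ are cocycles in $F_1$. Thus the free parameters, both in (\ref{dv}) and in (\ref{it}), are cycles of the linear complex $\M$.

\paragraph{Arbitrary solutions.}
Let $S$ and $\tilde S$ be proper solutions for $S_0$. We first make their operators $\delta$ and $\tilde\delta$ equal. Suppose that the antifields of antifield number less than $k$ have been identified, and that $\delta=\tilde\delta$ on them. This is the case for $k=2$. Let $u_a$ and $\tilde u_b$ be the antifields of number $k$ in $S$ and $\tilde S$.

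The element $\tilde\delta\tilde u_b$ is a $\delta$-cocycle of antifield number $k-1>0$. Hence $\tilde\delta\tilde u_b=\delta f_b$, with $f_b$ in the algebra $\B$ of $S$. For each $b$ add a trivial pair to $S$, and identify its antifield $C^*$ with $\tilde u_b$, so that $\delta\tilde u_b=0$. Let $\eta^b$ be the ghost conjugate to $\tilde u_b$, and put
$$
Y_k=\int f_b\,\eta^b .
$$

The series $e^{\pm\ad Y_k}X$ converges. Indeed, $Y_k$ does not contain the $\tilde u_b$, so $\ad Y_k$ raises by one the difference between the degrees in $\eta$ and in $\tilde u$. By (\ref{est}) it does not lower the order. A term of order $p$ in the result has degree at most $p$ in $\eta$, and it comes from terms of $X$ of degree at most $p-\gh(X)$ in $\tilde u$. So only powers up to $2p-\gh(X)$ contribute to it.

Modulo the ghosts, $\ad Y_k$ acts on functions as the derivation $\xi$ which commutes with the $\partial_\mu$, maps $\tilde u_b$ to $f_b$, and kills $\A$ and the other antifields. By the Jacobi identity, the Koszul--Tate operator of $e^{-\ad Y_k}S$ is $e^{-\xi}\delta e^{\xi}$. This operator is again a resolution. It agrees with $\delta$ on the $u_a$ and on the antifields of lower number, and
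$$
e^{-\xi}\delta e^{\xi}\tilde u_b=\delta f_b=\tilde\delta\tilde u_b .
$$
Do the same for $\tilde S$, with the roles of $u$ and $\tilde u$ interchanged. The two solutions now have the same antifields and the same operator up to antifield number $k$.

Continue by induction on $k$. The generator $Y_k$ does not involve the pairs added at later steps, so all the pairs can be added at the outset. Since $\ord Y_k\ge k-1$, the products of the transformations converge by (\ref{est}). We may thus assume that $\delta=\tilde\delta$.

Now $\tilde S-S$ is at least quadratic in the ghosts. Let $Z$ be its component of lowest order $p$. From $(S+\tilde S,\tilde S-S)=0$ and (\ref{lead}) we get $\delta Z=0$. Hence $Z=\delta Y$ with $Y=HZ$. The operator $\ad Y$ raises the degree in the ghosts, so its exponential converges.

Up to terms of higher order, $(Y,S)=-(S,Y)=-Z$. Every ghost in $Y$ or $Z$ has ghost number less than $p$, so $\ord(Y,Z)>p$. Together with (\ref{est}) this gives
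$$
\ord\big(\tilde S-e^{-\ad Y}S\big)>p .
$$
The operator $\delta$ is unchanged, because $(Y,S)$ is at least quadratic in the ghosts. Repeat the step for increasing $p$. The product of the transformations converges by (\ref{est}), and it maps $S$ to $\tilde S$. This proves (b).

In other words, the general proper solution is obtained from a single solution (\ref{nf}) by adding trivial pairs, making a canonical transformation, and removing trivial pairs. This includes the local proper solutions for the reducible theories treated in \cite{FH,H,Br}.

\paragraph{Solutions of rank one.}
Take two even fields $u,v$ and
\begin{equation}\label{uv}
S_0=\tfrac12\int u^2v,\qquad\delta u^*=uv,\qquad\delta v^*=\tfrac12u^2 .
\end{equation}
Suppose that there is a proper solution of rank at most one. Then $\delta$ maps each antifield to $F_1$. The element $uu^*-2vv^*$ is a cocycle, so it equals $\delta w$ for some $w\in\B_2$. It follows that $u^*v^*+\frac12uw$ is a cocycle, and therefore
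\begin{equation}\label{uvZ}
u^*v^*+\tfrac12uw=\delta Z,\qquad Z\in\B_3 .
\end{equation}

Evaluate all the coefficients at the point $x=0$, $\partial_Iu=\partial_Iv=0$. The operator $\delta$ induces a derivation $\delta^0$ of $\R[\partial_I\phi^*_A]$, which is linear on the generators and kills those of antifield number one.

It also kills the generators of antifield number two. Indeed, let $\lambda^I\partial_Iu^*+\mu^I\partial_Iv^*$ be a cocycle, so that
$$
\lambda^I\partial_I(uv)+\tfrac12\mu^I\partial_I(u^2)=0 .
$$
The quadratic forms $\partial_I(uv)$, $\partial_I(u^2)$ are linearly independent. Taking the quadratic Taylor terms, we see that all the $\lambda^I,\mu^I$ vanish at our point.

The nonlinear terms of $Z$ contain only generators of antifield number one or two. Hence the right-hand side of (\ref{uvZ}) evaluates to an expression linear in the antifields. The left-hand side evaluates to $u^*v^*$. This contradiction proves (c).

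\section{Polynomial actions}

Let $D=0$ and $\A=\R[\phi^1,\ldots,\phi^n]$, with even $\phi^i$. By Hilbert's syzygy theorem and the Quillen--Suslin theorem \cite[Ch.~XXI]{L}, the complex $\M$ can be chosen of finite rank and of length $\ell\le\max(n,2)$. Write
$$
dz^*_\beta=z^*_\alpha R^\alpha_\beta\qquad(\afn(z^*_\beta)\ge2),\qquad R^\alpha_\beta\in\A .
$$
The primitive fields $z^\alpha$ are the $\phi^i$ and finitely many ghosts. They have ghost numbers $g_\alpha\le\ell-1$ and parities $g_\alpha\bmod2$.

The $\phi^A$ now form a basis of the free Lie superalgebra $\mathfrak l$ on the $z^\alpha$. The algebra $\Po=\R[\phi^A]=\Sym\mathfrak l$ is the free Poisson superalgebra on the $z^\alpha$. Its bracket is even and has ghost number two. We fix the sign conventions for $\kappa$ so that this bracket is
\begin{equation}\label{pb}
\{f,g\}=((f,\pi),g).
\end{equation}
Each component $\Po^g$ of given ghost number is a free $\A$-module of finite rank.

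By a \emph{Poisson derivation} we mean a derivation of both the product and the bracket of $\Po$. As $\Po$ is free, a Poisson derivation is determined by its values on the $z^\alpha$, and these values are arbitrary.

\medskip\noindent
{\it Theorem 2.} The solutions of the form (\ref{nf}) are exactly the functions
\begin{equation}\label{SQ}
S=S_0-(Q\phi^A)\phi^*_A+\pi ,
\end{equation}
where $Q$ is an odd Poisson derivation of ghost number one such that
\begin{equation}\label{fin}
QS_0=0,\qquad Q^2z^\alpha=\{z^\alpha,S_0\}.
\end{equation}
Such a solution is proper if
\begin{equation}\label{bc}
Qz^\alpha=(-1)^{g_\alpha}R^\alpha_\beta z^\beta+\ldots,
\end{equation}
where each omitted term contains a composite ghost or a product of ghosts. A solution of (\ref{fin}), (\ref{bc}) exists, and it is found by solving finitely many linear systems over $\A$. If $e$ bounds the total degrees of the polynomials $Qz^\alpha$, then all the terms of $S$ have total degree at most $\max(\deg S_0,e+1,3)$.

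\medskip
For the proof put $Qf=(S',f)$, $f\in\Po$. This is a derivation of the product, and $S'=-(Q\phi^A)\phi^*_A$. Separating the degrees in the antifields, we write (\ref{cme}) as
\begin{equation}\label{three}
(S',S_0)=0,\qquad\tfrac12(S',S')+(S_0,\pi)=0,\qquad(S',\pi)=0 .
\end{equation}
The Jacobi identity and (\ref{pb}) give
$$
Q\{f,g\}-\{Qf,g\}-(-1)^{\epsilon(f)}\{f,Qg\}=\pm\big((f,(S',\pi)),g\big).
$$
Hence the third equation in (\ref{three}) says that $Q$ is a Poisson derivation. The first one is $QS_0=0$. The second one says that $Q^2f+\{S_0,f\}=0$ for all $f$. The left-hand side is a Poisson derivation applied to $f$, so it is enough to take $f=z^\alpha$. This yields (\ref{fin}).

For a solution (\ref{SQ}) we have $\delta=\kappa+\delta'$ with $\delta'V\subset F_1$. The quadratic part of $\delta^2z^*_\beta=0$ is $\kappa\delta z^*_\beta=0$, so $\delta z^*_\beta\in\M$ by (\ref{ce}). Condition (\ref{bc}) is then equivalent to $\delta z^*_\beta=dz^*_\beta$. Properness follows from Lemma 2, and existence from Theorem 1(a).

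The polynomials $Qz^\alpha$ have ghost number at most $\ell$, so they are read off from the terms of $S$ of order at most $\ell$. There are finitely many ghost monomials of these orders. Their coefficients are obtained successively from (\ref{dv}) and from the components of $\delta K=-N(K)$ of order at most $\ell$.

Each step asks for $w\in F_1$ such that $\delta w$ is a known cocycle in $F_2$. Any such $w$ may be used, since the freedom is absorbed in $y$ or $Y$. By the proof of (\ref{key}), finding $w$ amounts to solving a linear system with the constant matrix $\kappa$ and one with the matrix $d$.

All the other terms of $S$ follow without solving any equation, from
\begin{equation}\label{rule}
Q\{\phi^A,\phi^B\}=\{Q\phi^A,\phi^B\}+(-1)^{\epsilon(\phi^A)}\{\phi^A,Q\phi^B\}.
\end{equation}
The bracket with an element of $\mathfrak l$ does not raise the total degree. So (\ref{rule}) gives $\deg Q\phi^A\le e$ for all $A$, which completes the proof.

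Modulo the composite ghosts, $Q$ is nilpotent and defines a universal Lie $\infty$-algebroid \cite{LLS} of the vector fields annihilating $S_0$. Nilpotent derivations of free Poisson-type algebras are familiar as descriptions of homotopy Gerstenhaber structures \cite{GJ}. System (\ref{fin}) is a curved equation of that kind.

The BRST complex can be reduced in the same way. Let $\mathfrak g$ consist of the functionals $f+X$, where $f\in\Po$, and $X$ is linear in the antifields and satisfies $(\pi,X)=0$. By the computation above, these $X$ correspond to the Poisson derivations. Keeping only the coefficients of the primitive antifields, we get
\begin{equation}\label{small}
\mathfrak g^g\cong\Po^g\oplus\bigoplus_\alpha\Po^{g+g_\alpha+1}z^*_\alpha .
\end{equation}
The right-hand side is a free $\A$-module of finite rank.

\medskip\noindent
{\it Corollary.} For a solution (\ref{SQ})--(\ref{bc}), $\mathfrak g$ is a subcomplex of the BRST complex with differential $(S,\cdot)$. The inclusion induces an isomorphism on cohomology in every ghost number.

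\medskip
Indeed, $\mathfrak g$ is closed under the antibracket, contains $S-\pi$, and is preserved by $(\pi,\cdot)$. So it is a subcomplex. Filter both complexes by the order. By (\ref{lead}), the associated graded of the BRST complex is $\B\otimes\R[C^a]$ with the differential $\delta$.

Consider $X\in\mathfrak g$ whose only nonzero primitive coefficient is that of $z^*_\alpha$. By (\ref{rule}), its composite coefficients correspond to words that contain $z^\alpha$. These words have ghost number greater than $g_\alpha$, so their coefficients have higher order. Thus the associated graded of $\mathfrak g$ is $\M\otimes\R[C^a]$.

The inclusion $\M\subset\B$ is a quasi-isomorphism, since both complexes resolve $\A/J$. The filtrations are complete in each ghost number, and the statement follows.

\section{Theories with a free module of symmetries}

In the setting of section 5, suppose that the vector fields annihilating $S_0$ form a free $\A$-module with a basis $R_a=R^i_a\,\partial/\partial\phi^i$. Then we can take $\ell=2$, with one odd primitive ghost $c^a$ for each $R_a$. The commutators and the trivial symmetries have unique expansions
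$$
[R_a,R_b]=f^e_{ab}R_e,\qquad\delta^i_jE_k-\delta^i_kE_j=R^i_e\,\mu^e_{jk}.
$$
A proper solution is given to all orders by (\ref{SQ}), (\ref{rule}) and
\begin{equation}\label{closed}
Q\phi^i=R^i_ac^a,\qquad
Qc^e=-\tfrac12f^e_{ab}c^ac^b+\tfrac12\mu^e_{jk}\{\phi^j,\phi^k\}.
\end{equation}

Let us verify (\ref{fin}). Clearly $QS_0=0$, and
$$
Q^2\phi^i=\tfrac12[R_a,R_b]^ic^ac^b+R^i_eQc^e=E_k\{\phi^i,\phi^k\}=\{\phi^i,S_0\}.
$$
So the derivation $\Theta=Q^2-\{\,\cdot\,,S_0\}$ vanishes on $\A$. It commutes with $Q$, because $QS_0=0$. Hence
$$
R^i_a\Theta c^a=\Theta Q\phi^i=Q\Theta\phi^i=0 .
$$
The $R_a$ are independent and $\Po$ is free over $\A$, so $\Theta c^a=0$, as required.

This covers every nonconstant polynomial $S_0(x,y)$ in two variables, however singular its critical locus. Write $E_x=ta$ and $E_y=tb$, with coprime $a,b$. The symmetries are generated by $b\,\partial_x-a\,\partial_y$, and (\ref{closed}) becomes
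$$
Qx=bc,\qquad Qy=-ac,\qquad Qc=t\{x,y\}.
$$
For the first composite ghost $w=\{x,y\}$, eq.~(\ref{rule}) gives
$$
Qw=(\partial_xb-\partial_ya)\,cw+a\{c,x\}+b\{c,y\},
$$
and the extended action begins with
$$
S=S_0+(bx^*-ay^*)c-(x^*y^*+tc^*)w-(Qw)w^*+\ldots
$$
For the action (\ref{uv}) with $D=0$ the complete answer is
$$
Qu=\tfrac12uc,\qquad Qv=-vc,\qquad Qc=u\{u,v\}.
$$
By the proof of Theorem 1(c), its rank two is the least possible.

As an example with any number of variables, take $S_0=\phi^1\phi^2\cdots\phi^n$. In the remaining formulas there is no implicit summation. If $\sum_i\xi^iS_0/\phi^i=0$, then each $\xi^i$ is divisible by $\phi^i$, and $\sum_i\xi^i/\phi^i=0$. So the module of symmetries is free of rank $n-1$. In terms of ghosts $c^1,\ldots,c^n$ subject to $\sum_ic^i=0$, the solution (\ref{closed}) reads
$$
Q\phi^i=\phi^ic^i,\qquad Qc^i=\sum_{j\ne i}\frac{S_0}{\phi^i\phi^j}\,\{\phi^i,\phi^j\}.
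$$

\end{document}
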